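\documentclass[a4paper,10pt]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{hyperref}

\title[Cross-Intersecting Sets of Generators]{A Short Classification of the Largest
Cross-Intersecting Sets of Generators in Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\scrP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\begin{abstract}
  Let $Y$ and $Z$ be sets of generators of a finite classical polar space such that
  every element of $Y$ meets every element of $Z$. Ihringer determined the maximum of
  $|Y| \cdot |Z|$ and the pairs attaining it in all polar spaces other than the
  Hermitian ones of odd projective dimension. We give a short, self-contained proof of
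  his theorem. It includes the case $Y=Z$, which previously rested on the
  classification by Pepe, Storme, and Vanhove.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets is an \emph{Erd\H{o}s-Ko-Rado set} (\emph{EKR set}) if no two of its
members are disjoint. The name comes from \cite{EKR}, where the following bound was
proved.

\begin{theorem}[Erd\H{o}s, Ko, and Rado]
  For $n \geq 2k$, an EKR set of $k$-subsets of an $n$-set has at most
  $\binom{n-1}{k-1}$ members.
\end{theorem}

Analogous theorems hold for the subspaces of a vector space \cite{Hsieh,FW} and for the
generators of a polar space. In the latter setting Pepe, Storme, and Vanhove \cite{PSV}
found all largest EKR sets, apart from one family of Hermitian spaces. Tanaka
\cite{Tanaka} classified closely related subsets of distance-regular graphs.

A pair $(Y,Z)$ of families is a \emph{cross-intersecting EKR set} if no member of $Y$ is
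disjoint from a member of $Z$. The maximum of $|Y| \cdot |Z|$ was studied for sets in
\cite{Pyber,MT} and for vector spaces in \cite{Tokushige}. Ihringer \cite{Ihringer}
determined it for the generators of every finite classical polar space except
$H(2d-1,q)$, and classified the extremal pairs. Either $Y=Z$ is one of the EKR sets
found in \cite{PSV}, or the rank is even and $Y$ and $Z$ are the two classes of
generators of a hyperbolic quadric. The purpose of this note is to simplify the proof of
this result, which is stated in full as Theorem~\ref{thm_main}.

The upper bound is a standard eigenvalue argument, and the work lies in the case of
equality. For $Y \neq Z$, the proof in \cite{Ihringer} uses the eigenmatrix of the
association scheme on generators to count the members of $Y$ and $Z$ at each distance
from a fixed generator. It then treats parabolic quadrics by estimating how many members
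lie in a hyperplane, and symplectic spaces by a theorem on transversals in $W(3,q)$. For
$Y=Z$ it appeals to \cite{PSV}.

We need none of these ingredients. Equality in the bound implies that all generators
$G \notin Y$ are disjoint from the same number $\lambda$ of elements of $Z$. For a
well-chosen $G$, these elements lie in a hyperbolic quadric or pass through a point. In
both situations only $\lambda$ generators are available, so $Z$ contains all of them,
and this determines $Y$. If $Y \neq Z$, then any $G \in Z \setminus Y$ will do. If $Y=Z$,
then a count of neighbours provides $G$ or leads to the one exceptional example.

Two geometric observations are taken from \cite{Ihringer}, namely Lemma~\ref{lem_full}
and the argument in Lemma~\ref{lem_hyp} that certain generators lie in a common
hyperplane. Sections~\ref{sec_polar} to~\ref{sec_bound} contain known material. We
include their short proofs, so that only textbook facts on polar spaces and the
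$q$-binomial theorem are assumed.

\section{Polar Spaces}\label{sec_polar}

The facts in this paragraph can be found in \cite[Section 9.4]{BCN} and \cite{HT}. Let
$\scrP$ be a finite classical polar space of rank $d$ over the field of order $q$. Its
\emph{subspaces} are the totally isotropic, or totally singular, subspaces of the
defining form. Dimensions are vector space dimensions, and two subspaces are
\emph{disjoint} if their intersection is $0$. The \emph{generators} are the subspaces of
dimension $d$. A subspace of dimension $d-1$ lies in $q^e+1$ generators, where the
\emph{type} $e$ is as follows.
\begin{center}
\footnotesize
\begin{tabular}{ccccccc}\toprule
 $\scrP$ & $Q^+(2d-1,q)$ & $H(2d-1,q)$ & $Q(2d,q)$ & $W(2d-1,q)$ & $H(2d,q)$ & $Q^-(2d+1,q)$\\
 $e$ & $0$ & $1/2$ & $1$ & $1$ & $3/2$ & $2$\\\bottomrule
\end{tabular}
\end{center}
The number of generators, and the number of generators disjoint from a given one, are
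\begin{align*}
  n = \prod_{i=0}^{d-1} (q^{i+e}+1) \qquad \text{and} \qquad k_d = q^{\binom{d}{2}+de}.
\end{align*}
The subspaces containing a subspace $S$ form the \emph{quotient} at $S$, a polar space of
type $e$ and rank $d - \dim S$. Two disjoint generators of $Q(2d,q)$ span a hyperplane
which meets the quadric in a $Q^+(2d-1,q)$. The generators of $Q^+(2d-1,q)$ fall into two
\emph{classes} of equal size, and $x,y$ belong to the same class if and only if
$d-\dim(x \cap y)$ is even. For even $q$ the spaces $W(2d-1,q)$ and $Q(2d,q)$ are
isomorphic, and we identify them.

We write $[m] = (q^m-1)/(q-1)$. For disjoint subspaces $S$ and $T$ put
$T^S = S + (T \cap S^\perp)$. A generator $x \supseteq S$ satisfies
$x \cap T^S = S + (x \cap T)$, so
\begin{align}
  x \cap T = 0 \iff x \cap T^S = S. \label{eq_proj}
\end{align}
If $T$ is a generator, then so is $T^S$. Counting in the quotient at $S$ gives the
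following.

\begin{lemma}\label{lem_count}
  If a subspace $S$ of dimension $r$ is disjoint from a generator $G$, then exactly
  $k_{d-r}$ generators on $S$ are disjoint from $G$. \qed
\end{lemma}

Two generators are \emph{neighbours} if they meet in dimension $d-1$. A generator $G$
has exactly one neighbour on each point $P \notin G$, namely $G^P$. The resulting graph
is connected, because for a generator $H$ and a point $P \in H \setminus G$ the neighbour
$G^P$ meets $H$ in a larger subspace than $G$ does. For $Q^+(2d-1,q)$ the graph is also
regular and bipartite. Hence there \emph{a set that consists of half of the generators
and contains no two neighbours is a class}.

The next lemma is a case of a familiar property of opposition in spherical buildings
\cite{Tits}.

\begin{lemma}\label{lem_opp}
  Let $G$ be a generator and $T$ a subspace. If $e>0$ or $\dim T < d$, then some
  generator is disjoint from both $G$ and $T$.
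\end{lemma}
\begin{proof}
  We use induction on $\dim T$, the case $T=0$ being clear. If $T \neq 0$, then $d+e>1$,
  so $k_{d-1} < k_d$. By Lemma~\ref{lem_count}, some generator disjoint from $G$ does not
  contain $T$. This generator has a point $P \notin T^\perp$, and $P$ lies in neither $G$
  nor $T$. In the quotient at $P$, the rank is $d-1$ and $T^P/P$ has dimension
  $\dim T - 1$. By induction, some generator on $P$ meets $G^P$ and $T^P$ only in $P$.
  Now apply \eqref{eq_proj}.
\end{proof}

In rank $1$ distinct generators are disjoint and our problem is trivial. From now on we
assume that $d \geq 2$ and $\scrP \neq H(2d-1,q)$, so that $e=0$ or $e \geq 1$.

\section{The Eigenvalues of the Disjointness Graph}\label{sec_ev}

We index the coordinates of $\bbR^n$ by the generators. Let $j$ be the all-one vector and
$\chi_Y$ the characteristic vector of a set $Y$ of generators. For a subspace $S$, let
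$\chi_S$ be the characteristic vector of the set of generators on $S$. Following Delsarte
\cite{Delsarte}, put
\begin{align*}
  U_r = \langle \chi_S : \dim S \leq r \rangle, \qquad U_{-1} = 0, \qquad
  W_r = U_r \cap U_{r-1}^\perp.
\end{align*}
Then $\bbR^n = W_0 \perp \dots \perp W_d$ and $W_0 = \langle j \rangle$. By definition,
\begin{align}
  \sum_{x \supseteq \pi} u(x) = 0 \qquad \text{for all $u \in W_d$ and all subspaces
  $\pi$ of dimension $d-1$.} \label{eq_zero}
\end{align}

Let $A$ be the adjacency matrix of the disjointness relation on generators, and let
$k=k_d$. The eigenvalues of $A$ are well known \cite{Stanton}. We obtain them by
M\"obius inversion, much as in \cite{FW}.

\begin{lemma}\label{lem_ev}
  The matrix $A$ acts on $W_r$ as the scalar
  \begin{align*}
    \lambda_r = (-1)^r q^{\binom{r}{2}} k_{d-r} = (-1)^r q^{-r(d-r+e)} k.
  \end{align*}
\end{lemma}
\begin{proof}
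  Put $\mu(T) = (-1)^t q^{\binom{t}{2}}$ for $\dim T = t$. By the $q$-binomial theorem,
  $\sum_{T \subseteq R} \mu(T)$ equals $1$ if $R=0$ and $0$ otherwise. Let $\dim S = r$.
  Taking $R = S \cap x$ for a generator $x$, we can restate Lemma~\ref{lem_count} as
  \begin{align*}
    A \chi_S = k_{d-r} \sum_{T \subseteq S} \mu(T) \chi_T.
  \end{align*}
  So every $U_r$ is invariant under $A$, and $(A - \lambda_r I) U_r \subseteq U_{r-1}$.
  As $A$ is symmetric, $W_r$ is invariant too. Hence
  $(A-\lambda_r I) W_r \subseteq W_r \cap U_{r-1} = 0$.
\end{proof}

Let $\lambda = \max_{r \geq 1} |\lambda_r|$. If $e=0$, then $\lambda = k$, and the maximum
is attained only for $r=d$. If $e \geq 1$, then the identity
\begin{align*}
  r(d-r+e) - (d-1+e) = (r-1)(d-r+e-1)
\end{align*}
shows that $\lambda = k_{d-1} = q^{-(d-1+e)}k$. Here the maximum is attained only for
$r=1$ and, if $e=1$, for $r=d$.

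\section{An Algebraic Bound}\label{sec_bound}

Put $N = \lambda n/(k+\lambda)$. Thus $N = n/2$ if $e=0$, and $N$ is the number of
generators on a point if $e \geq 1$. The following form of the Hoffman bound goes back to
\cite{Haemers,EFP,Tokushige} and is also the starting point of \cite{Ihringer}.

\begin{prop}\label{prop_bound}
  A cross-intersecting EKR set $(Y,Z)$ of generators satisfies $|Y| \cdot |Z| \leq N^2$.
  In case of equality, $|Y|=|Z|=N$ and the following hold.
  \begin{enumerate}[(a)]
    \item Every generator outside $Y$ is disjoint from exactly $\lambda$ elements of
      $Z$, and likewise with $Y$ and $Z$ interchanged.
    \item There are $p \in U_1$ and $u \in W_d$ with $\chi_Y = p+u$ and
      $\chi_Z = p - (-1)^d u$. Here $p = j/2$ if $e=0$, and $u=0$ if $e>1$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We may assume that $\alpha = |Y|/n$ and $\beta = |Z|/n$ are positive. Write
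  $\chi_Y = \alpha j + v$ and $\chi_Z = \beta j + w$. Then $v,w \perp j$,
  $\|v\|^2 = \alpha(1-\alpha)n$, and $\|w\|^2 = \beta(1-\beta)n$. From
  $\chi_Y^T A \chi_Z = 0$ and $\alpha+\beta \geq 2\sqrt{\alpha\beta}$ we get
  \begin{align*}
    k \alpha\beta n = -v^T A w \leq \lambda \|v\| \|w\|
    \leq \lambda n \sqrt{\alpha\beta}\, \bigl(1-\sqrt{\alpha\beta}\bigr).
  \end{align*}
  So $\sqrt{\alpha\beta} \leq \lambda/(k+\lambda)$, which is the bound.

  Suppose that equality holds. The second inequality gives
  $\alpha=\beta=\lambda/(k+\lambda)$, and then the first gives $Aw = -\lambda v$ and
  $Av = -\lambda w$. Hence $A\chi_Z = \lambda(j - \chi_Y)$ and
  $A\chi_Y = \lambda(j-\chi_Z)$, which is (a). Moreover $A^2 v = \lambda^2 v$. By
  Section~\ref{sec_ev}, $v = v_1 + u$ with $v_1 \in W_1$ and $u \in W_d$, where $v_1=0$
  if $e=0$ and $u=0$ if $e>1$. Now $w = -Av/\lambda = v_1 - (-1)^d u$, and (b) follows
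  with $p = \alpha j + v_1$.
\end{proof}

\section{Cross-intersecting EKR Sets of Maximum Size}\label{sec_main}

\begin{theorem}[\cite{Ihringer,PSV}]\label{thm_main}
  Let $(Y,Z)$ be a cross-intersecting EKR set of generators of a finite classical polar
  space $\scrP \neq H(2d-1,q)$ of rank $d \geq 2$. Let $N$ be half the number of
  generators if $\scrP = Q^+(2d-1,q)$, and the number of generators on a point otherwise.
  Then $|Y| \cdot |Z| \leq N^2$, with equality exactly in the following cases.
  \begin{enumerate}[(i)]
    \item $\scrP \neq Q^+(2d-1,q)$, and $Y=Z$ is the set of all generators on a point.
    \item $\scrP$ is $Q^+(2d-1,q)$, or $Q(2d,q)$, or $W(2d-1,q)$ with $q$ even, and $Y$
      is a class of a hyperbolic quadric $Q^+(2d-1,q)$ in $\scrP$. If $d$ is odd, then
      $Z=Y$. If $d$ is even, then $Z$ is the other class.
    \item $\scrP$ is $Q(6,q)$ or $W(5,q)$, and $Y=Z$ consists of one generator and all
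      its neighbours.
  \end{enumerate}
\end{theorem}

The bound is Proposition~\ref{prop_bound}. The listed pairs attain it. This is clear for
(i). In (ii), a class has $\prod_{i=1}^{d-1}(q^i+1) = N$ elements, and $\dim(y \cap z)$ is
odd for all $y \in Y$ and $z \in Z$. In (iii), there are $1+q[3] = (q+1)(q^2+1) = N$
elements, and any two of them meet because two lines of a projective plane do.

For the rest of this section let $|Y| \cdot |Z| = N^2$, and let $p$ and $u$ be as in
Proposition~\ref{prop_bound}. By part (a) of that proposition, each of $Y$ and $Z$
consists of \emph{all} generators that meet every element of the other. So it suffices to
identify $Y$. For a generator $G \notin Y$ we write $Z_G$ for the set of the $\lambda$
elements of $Z$ disjoint from $G$.

\subsection{The Hyperbolic Quadric}

Let $e=0$. Then $\chi_Y = j/2+u$. By \eqref{eq_zero}, each subspace of dimension $d-1$
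lies in exactly one element of $Y$. So $Y$ contains no two neighbours and is a class,
as in (ii).

\subsection{The Other Polar Spaces, \texorpdfstring{$Y \neq Z$}{Y different from Z}}

From now on $e \geq 1$, so $\lambda = k_{d-1}$. Call a subspace of dimension $d-1$
\emph{full} if all generators on it belong to $Y$.

\begin{lemma}\label{lem_full}
  If a subspace $\pi$ of dimension $d-1$ lies in two elements of $Y$, then $\pi$ meets
  every element of $Z$ and is full.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem_count}, a generator disjoint from $\pi$ meets only one of the
  $q^e+1$ generators on $\pi$, so it is not in $Z$. Hence all generators on $\pi$ meet
  all elements of $Z$, and therefore belong to $Y$.
\end{proof}

\begin{lemma}\label{lem_hyp}
  Let $e=1$. Suppose that there is a generator $G \notin Y$ each of whose hyperplanes
  $\pi$ lies in an element $y_\pi$ of $Y$. Then (ii) holds.
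\end{lemma}
\begin{proof}
  Let $H \in Z_G$. The form pairs $G$ and $H$ non-degenerately, so
  $\pi \mapsto H \cap \pi^\perp$ is a bijection from the hyperplanes of $G$ to the points
  of $H$. As $H$ meets $y_\pi \subseteq \pi^\perp$, we have
  \begin{align}
    y_\pi = \pi + (H \cap \pi^\perp) \qquad \text{for all } H \in Z_G. \label{eq_ypi}
  \end{align}
  Fix $H \in Z_G$, and note that $|Z_G| = \lambda = q^{\binom{d}{2}} > 1$.

  Suppose first that $\scrP = W(2d-1,q)$ with $q$ odd, and let $f$ be the symplectic
  form. Any $H' \in Z_G$ can be written as $\{ v + \varphi(v) : v \in H\}$ with
  $\varphi\colon H \to G$ linear. The bilinear form $f(v,\varphi(w))$ on $H$ is symmetric,
  since $H'$ is totally isotropic. For $0 \neq v \in H$ and $\pi = G \cap v^\perp$, both
  $v$ and $v+\varphi(v)$ lie in $y_\pi$ by \eqref{eq_ypi}, so $f(v,\varphi(v)) = 0$. In
  odd characteristic a symmetric alternating form is zero. Thus $\varphi=0$ and $H'=H$,
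  contrary to $|Z_G|>1$.

  So $\scrP = Q(2d,q)$, and the hyperplane $h = G+H$ meets $\scrP$ in a $Q^+(2d-1,q)$. By
  \eqref{eq_ypi}, all $y_\pi$ lie in $h$, and every point of an element of $Z_G$ lies in
  some $y_\pi$. Hence all elements of $Z_G$ lie in $h$. The hyperbolic quadric has only
  $q^{\binom{d}{2}} = |Z_G|$ generators disjoint from $G$, so all of them belong to $Z$.

  If some $y \in Y$ were not contained in $h$, then Lemma~\ref{lem_opp}, applied in the
  hyperbolic quadric to $G$ and $y \cap h$, would give an element of $Z$ disjoint from
  $y$. So $Y$ consists of generators in $h$, and it contains half of them. A subspace of
  dimension $d-1$ in $h$ lies in $q+1$ generators, only two of which are in $h$, so it is
  not full. By Lemma~\ref{lem_full}, $Y$ contains no two neighbours. Hence $Y$ is a class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} for $Y \neq Z$]
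  By Proposition~\ref{prop_bound}(b), we have $e=1$ and $\chi_Y - \chi_Z \in W_d$. So by
  \eqref{eq_zero}, each subspace of dimension $d-1$ lies in as many elements of $Y$ as of
  $Z$. Therefore Lemma~\ref{lem_hyp} applies to any $G \in Z \setminus Y$.
\end{proof}

This completes the part of the theorem that is proved in \cite{Ihringer}. It remains to
prove the part that is quoted there from \cite{PSV}.

\subsection{The Other Polar Spaces, \texorpdfstring{$Y = Z$}{Y = Z}}

For $y \in Y$ let $b(y)$ be the number of full hyperplanes of $y$. By
Lemma~\ref{lem_full}, $y$ has exactly $q^e b(y)$ neighbours in $Y$.

\begin{lemma}\label{lem_pencil}
  If $[d-2] < b(y) < [d]$ for some $y \in Y$, then (i) holds.
\end{lemma}
\begin{proof}
  As $b(y)<[d]$, there is a neighbour $G \notin Y$ of $y$. An element $z \in Z_G$ meets
  $y$ but not its hyperplane $y \cap G$, so $z \cap y$ is a point. By
  Lemma~\ref{lem_full}, this point lies in all full hyperplanes of $y$. Two distinct
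  points lie in only $[d-2]$ hyperplanes of $y$. Hence all elements of $Z_G$ meet $y$ in
  the same point $P \notin G$. By Lemma~\ref{lem_count}, only $k_{d-1} = |Z_G|$ generators
  on $P$ are disjoint from $G$, so all of them belong to $Z$.

  If some $x \in Y$ did not contain $P$, then Lemma~\ref{lem_opp}, applied in the quotient
  at $P$ to $G^P$ and $x^P$, would by \eqref{eq_proj} give an element of $Z$ disjoint from
  $x$. So all $N$ elements of $Y$ contain $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} for $Y = Z$]
  Let $B$ be the adjacency matrix of the neighbour relation, and put
  $\theta = q^e[d-1]-1$. A generator has $\theta+1$ neighbours on a point $P$ if it
  contains $P$, and one otherwise. So $B\chi_P = j + \theta\chi_P$. Since $j$ is a
  multiple of $\sum_P \chi_P$, we can write $p = \sum_P c_P \chi_P$. Here $\sum_P c_P=1$,
  because $j^T p = N = j^T \chi_P$. Hence $Bp = j + \theta p$. Summing \eqref{eq_zero}
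  over the hyperplanes of a generator gives $Bu = -[d]u$. Therefore
  \begin{align*}
    \delta := B\chi_Y - j - \theta\chi_Y = -(\theta+[d])\,u \in W_d.
  \end{align*}
  The entries of $B\chi_Y$ count neighbours in $Y$, so
  \begin{align}
    \delta(x) \geq -1 \quad \text{for } x \notin Y, \qquad
    \delta(y) = q^e\bigl(b(y) - [d-1]\bigr) \quad \text{for } y \in Y. \label{eq_delta}
  \end{align}
  If $u=0$, then $b(y) = [d-1]$ for all $y \in Y$, and Lemma~\ref{lem_pencil} applies.

  Let $u \neq 0$. By Proposition~\ref{prop_bound}(b), $e=1$ and $d$ is odd, so $d \geq 3$.
  We may assume that neither Lemma~\ref{lem_hyp} nor Lemma~\ref{lem_pencil} applies. Then
  every $G \notin Y$ has a hyperplane that lies in no element of $Y$. On the $q+1$
  generators through it, $\delta$ is at least $-1$ and has sum $0$. Thus
  \begin{align*}
    \delta(G) \leq q \qquad \text{for all } G \notin Y.
  \end{align*}
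  By connectedness, some $y \in Y$ has a hyperplane that is not full, and then
  $b(y) \leq [d-2]$. The other $q$ generators on this hyperplane lie outside $Y$. So
  \eqref{eq_zero} and \eqref{eq_delta} yield
  \begin{align*}
    -q^2 \leq \delta(y) \leq q\bigl([d-2]-[d-1]\bigr) = -q^{d-1}.
  \end{align*}
  Hence $d=3$, $\delta(y) = -q^2$, and $b(y)=1$. By \eqref{eq_zero}, the full hyperplane
  of $y$ lies in some $y' \in Y$ with $\delta(y')>0$, that is, $b(y') > [2]$. Since
  Lemma~\ref{lem_pencil} does not apply, $b(y')=[3]$. So $Y$ contains $y'$ and all its
  neighbours. These are already $N$ generators, and (iii) holds.
\end{proof}

\section{Summary}

The table lists the cases of Theorem~\ref{thm_main} that occur in each polar space. We
have $Y \neq Z$ precisely in case (ii) with $d$ even.

\begin{center}
\footnotesize
\begin{tabular}{lll}\toprule
Polar Space & Maximum of $\sqrt{|Y| \cdot |Z|}$ & Extremal Pairs\\\midrule
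$Q^+(2d-1,q)$ & $\prod_{i=1}^{d-1}(q^i+1)$ & (ii)\\[2pt]
$Q(2d,q)$; $W(2d-1,q)$, $q$ even & $\prod_{i=1}^{d-1}(q^i+1)$ & (i), (ii), and (iii) if $d=3$\\[2pt]
$W(2d-1,q)$, $q$ odd & $\prod_{i=1}^{d-1}(q^i+1)$ & (i), and (iii) if $d=3$\\[2pt]
$H(2d,q)$; $Q^-(2d+1,q)$ & $\prod_{i=0}^{d-2}(q^{i+e}+1)$ & (i)\\\bottomrule
\end{tabular}
\end{center}

The spaces $H(2d-1,q)$ are excluded from the classification, here as in \cite{Ihringer}.
That paper also contains a separate estimate for them and a description of the rank $2$
case, which we have not revisited.

\end{document}
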